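\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Algc}{\mathbf{Alg}^{\omega}}
\newcommand{\kk}{{kk}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\inc}{\mathrm{incl}}
\newcommand{\ho}{\mathrm{Ho}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\KH}{\operatorname{KH}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
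\newcommand{\rad}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Wsp}{W_{\mathrm{sp}}}

\begin{document}

\title[Split exactness, stability and periodicity]{Realizing algebraic kk-theory from split exactness, stability and periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ellis and Rodr\'iguez Cirone showed that inverting all $\kk$-equivalences of algebras over a commutative ring gives a stable $\infty$-category realizing the $\kk$-theory of Corti\~nas and Thom. We prove that it is enough to invert a few explicit families of homomorphisms, and that the result is idempotent complete. For algebras that are countably generated and projective as modules, three families suffice. They express matrix stability, split exactness and Bott periodicity, while homotopy invariance and excision come out as consequences. This is an algebraic version of Higson's characterization of $KK$-theory. None of the three families can be omitted, and neither can countability or projectivity. For arbitrary algebras we add one family of corner inclusions. We also show that the localization at the polynomial homotopy equivalences alone does not have pullbacks.
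\end{abstract}

\maketitle

\section{Introduction}
Kasparov's $KK$-theory \cite{kasparov} is determined by very few of its properties. By theorems of Higson \cite{higson,higson2}, which build on Cuntz's quasi-homomorphisms (see \cite{newlook}), it is the universal split exact and $C^*$-stable functor from separable $C^*$-algebras to an additive category. Homotopy invariance need not be imposed. Neither do the long exact sequences for extensions with a completely positive section \cite{cs}.

The algebraic $\kk$-theory of Corti\~nas and Thom \cite{cortho} is a functor $j:\Alg\to\kk$ from algebras over a commutative ring $\ell$ to a triangulated category; see also \cite{garkuni}. Its universal property asks for more: polynomial homotopy invariance and excision for all linearly split extensions are among the axioms. A theory of rings based on split exactness was introduced by Burgstaller \cite{burg}, who expects that it is not half exact.

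Land and Nikolaus \cite{ln} realized $KK$ by a stable $\infty$-category, namely the Dwyer--Kan localization at all $KK$-equivalences. The equivariant case is treated in \cite{bel} and the bornological case in \cite{dm}. Ellis and Rodr\'iguez Cirone proved the algebraic counterpart \cite[Theorem 1.1]{erc}: the localization $\kk_\infty$ of $\Alg$ at all $\kk$-equivalences is stable, and its homotopy category is $\kk$. Here the inverted class is defined by the theory to be realized. For $C^*$-algebras, Bunke \cite{bunke} gave a construction that does not presuppose $KK$. The closest algebraic result we know is \cite[Theorem 1.2]{erc}. It concerns product-preserving functors to ordinary categories, and it inverts the homotopy equivalences $W_H$, the corner inclusions $W_S$, and a class $W_E$ of classifying maps that encodes excision.

In this paper we obtain $\kk_\infty$ without imposing homotopy invariance or excision. Put $\Omega=(t^2-t)\ell[t]$, $\sigma=(z-1)\ell[z^{\pm1}]$, and
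\begin{equation}\label{eq:bott}
D=\begin{pmatrix}\Omega&\Omega\\ \ell[t]&\Omega\end{pmatrix},\qquad
p(z)=\begin{pmatrix}t&z(t-t^2)\\ z^{-1}&1-t\end{pmatrix}.
\end{equation}
The idempotents $p(z)$ and $p(1)$ define a homomorphism out of the free product $\ell*\ell$. On the kernel $q\ell$ of the fold map $\ell*\ell\to\ell$, it restricts to the \emph{Bott map} $b:q\ell\to\sigma\otimes D$. We consider the following families:
\begin{itemize}
\item $W_S$, the corner inclusions $A\to M_\infty A$;
\item $\Wsp$, the maps $I\times A\to M_2E$, $(x,a)\mapsto\mathrm{diag}(x,s(a))$, where $I\to E\to A$ is an extension split by an algebra homomorphism $s$;
\item $W_B$, the maps $b\otimes A$;
\item $W_C$, the corner inclusions $C\otimes e(\varepsilon A)e\to C\otimes\varepsilon A$, where $\varepsilon A\subset A*\ell$ is the ideal generated by the commutators of $A$ with the unit $e$ of $\ell$.
\end{itemize}
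Put $W=W_S\cup\Wsp\cup W_B$. Let $\Algc\subset\Alg$ and $\kk^\omega\subset\kk$ be the full subcategories of algebras that are countably generated and projective as $\ell$-modules. Over a field these are all the countably generated algebras, and they play the role of separable $C^*$-algebras.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $\ell$ be a commutative unital ring. The Dwyer--Kan localizations
\[\Algc[W^{-1}]\qquad\text{and}\qquad\Alg[(W\cup W_C)^{-1}]\]
are idempotent complete stable $\infty$-categories. Their homotopy categories are triangle equivalent to $\kk^\omega$ and to $\kk$, respectively. The second localization is $\kk_\infty$, and the first is a full subcategory of it.
\end{thm}

The theorem contains an algebraic form of Higson's characterization. Call a functor \emph{periodic} if it inverts $W_B$.

\begin{thm}[Corollary \ref{coro:higson}]
The functor $j:\Algc\to\kk^\omega$ is the universal split exact, $M_\infty$-stable and periodic functor to an additive category. The same holds for $\Algc\to\Algc[W^{-1}]$ and additive $\infty$-categories.
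\end{thm}

One would like to drop periodicity, as one can for $C^*$-algebras, and to dispense with $W_C$ for all algebras. Neither is possible.

\begin{thm}[Theorem \ref{thm:sharp}]
Let $\ell\neq0$. None of $W_S$, $\Wsp$, $W_B$ can be omitted from the assertion about $\Algc$ in Theorem \ref{thm:intro}. Suppose that $\ell$ is noetherian, and consider the algebras with at most $\lambda$ generators, for an infinite cardinal $\lambda$. Inverting $W$ in this category inverts all $\kk$-equivalences if and only if $\lambda=\aleph_0$ and $\ell$ is a finite product of fields.
\end{thm}

We do not know whether projectivity can be weakened to flatness.

The proof of Theorem \ref{thm:intro} dilates a linear section of an extension to a homomorphism, in the manner of Stinespring's theorem; see \cite{qb} for algebraic dilations. The algebra $\varepsilon A$ is the algebraic form of one introduced by Zekri \cite{zekri}. The dilation provides connecting maps, and we derive excision from them by adapting an argument of Cuntz and Skandalis \cite{cs}. The main obstacle is that, without square roots, the dilation does not take values in finite matrices over the ideal. Proposition \ref{prop:morita} overcomes this, and it is the only place where countability and projectivity are used. To identify the resulting localization we use \cite[Theorem 1.1]{erc}. On the way we remove the hypothesis on products from \cite[Theorem 1.2]{erc} and extend that result to $\infty$-categories (Corollary \ref{coro:noprod}).

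Bunke's construction begins by inverting homotopy equivalences, and uses finite limits in the resulting $\infty$-category. Whether $\Alg[W_H^{-1}]$ has finite limits is left open in \cite{erc}. We answer this as well.

\begin{prop}[Proposition \ref{prop:nopb}]
If $\ell\ne0$, then the pullback $0\times_\ell0$ does not exist in $\Alg[W_H^{-1}]$.
\end{prop}

\section{Preliminaries}
Algebras are associative and need not be unital. Tensor products are over $\ell$, $A^+$ is the unitalization, and $A*B$ is the coproduct in $\Alg$. The letter $\cA$ stands for either $\Alg$ or $\Algc$. In Sections \ref{sec:split} and \ref{sec:loc} and in Subsection \ref{sec:main}, all algebras and all families of maps are taken in $\cA$.

\subsection{Homotopies and extensions}
Homotopy is the equivalence relation generated by $\ev_0H\sim\ev_1H$ for homomorphisms $H:A\to B[t]$. Put $P=t\ell[t]$, and write $PA$, $\Omega A$, $\sigma A$ for the tensor products with $A$. An algebra $A$ is \emph{contractible} if $\id_A\sim0$. It is \emph{elementarily contractible} if $\ev_1:PA\to A$ has a section in $\Alg$. Algebras graded in positive degrees are elementarily contractible. Examples are $PA$, square-zero algebras, and the tensor algebra $TA=\bigoplus_{n\ge1}A^{\otimes n}$.

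An \emph{extension} is a short exact sequence of algebras
\begin{equation}\label{eq:ext}
\scrE:\quad I\longrightarrow E\overset{\pi}{\longrightarrow}A
\end{equation}
with a linear section. It is \emph{split} if it has a section in $\Alg$. A functor $F$ to an additive category is \emph{split exact} if every such section induces an isomorphism $F(I)\oplus F(A)\to F(E)$. In \eqref{eq:ext}, $E$ lies in $\Algc$ if and only if $I$ and $A$ do. Moreover, $\Algc$ is closed under $\otimes$, $*$ and $T$. Hence the constructions below do not leave $\cA$.

Put $JA=\ker(TA\to A)$. A linear section of $\pi$ induces a map $TA\to E$, whose restriction $\xi_\scrE:JA\to I$ is the \emph{classifying map}. Up to homotopy it is independent of the section and natural in $\scrE$ \cite[Section 4.4]{cortho}. We write $\scrL_A$ for the loop extension $\Omega A\to PA\to A$, with section $a\mapsto ta$, and $\rho_A$ for its classifying map.

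\subsection{Localizations}
For a class of maps $V$, we write $\cA[V^{-1}]$ for the Dwyer--Kan localization. Its homotopy category is the ordinary localization. We often use the \emph{two-out-of-six} property: if $gf$ and $hg$ are invertible, then so are $f$, $g$ and $h$.

We also use the following facts \cite[Section 7.5, in particular Proposition 7.5.6]{cis}. The Dwyer--Kan localization of a category of fibrant objects has finite limits, and pullbacks along fibrations remain pullbacks in it. A functor between such categories that preserves weak equivalences, fibrations, the final object and pullbacks along fibrations induces a left exact functor.

\subsection{Bivariant algebraic \texorpdfstring{$K$}{K}-theory}\label{sec:kk}
The functor $j:\Alg\to\kk$ is the universal homotopy invariant and $M_\infty$-stable functor that sends extensions naturally to distinguished triangles \cite[Theorem 6.6.2]{cortho}. In particular it is split exact, and the class $W_\kk$ of maps it inverts is preserved by tensor products and by extension of scalars. There are isomorphisms $\sigma\Omega\cong\ell$ in $\kk$ and $\kk(\ell,A)\cong\KH_0(A)$ \cite[Sections 7 and 8]{cortho}. Homotopy $K$-theory $\KH_*$ vanishes on nilpotent rings and satisfies excision for all ideals \cite{chuck}.

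Let $B^{S^n}_r$ be the algebra of $B$-valued polynomial functions on the $r$-fold subdivided $n$-cube that vanish on the boundary. There are extensions
\begin{equation}\label{eq:path}
B^{S^{n+1}}_r\longrightarrow P(n,B)_r\longrightarrow B^{S^n}_r
\end{equation}
with contractible middle term. They are natural in $B$ and compatible with the transition maps $\gamma:B^{S^n}_r\to B^{S^n}_{r+1}$. As modules, their terms are countable sums of copies of $B$. See \cite[Section 2]{loopstho} for these facts. By \cite[Section 4.3]{erc}, there is a bijection
\begin{equation}\label{eq:formula}
\kk(A,B)\cong\colim_m\mathfrak K(A,M_mM_\infty B),\qquad \mathfrak K(A,B)=\colim_{n,r}\,[J^nA,B^{S^n}_r].
\end{equation}
Here the transition in $n$ sends $g$ to $\xi_{n,r}\circ J(g)$, where $\xi_{n,r}$ classifies \eqref{eq:path}. The bijection is natural for homomorphisms in both variables, and it sends $\id_A$ to the class of the corner inclusion.

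\begin{thm}[{\cite[Theorem 1.1 and Section 3]{erc}}]\label{thm:erc}
The linearly split surjections and $W_\kk$ make $\Alg$ a category of fibrant objects, with path objects $B[t]$. The $\infty$-category $\kk_\infty=\Alg[W_\kk^{-1}]$ is stable, and $j$ induces a triangle equivalence $\ho(\kk_\infty)\simeq\kk$.
\end{thm}

\section{Split exact functors on algebras}\label{sec:split}
In this section we prove that inverting $W$ forces homotopy invariance, and that on $\Algc$ it also inverts $W_C$.

\subsection{The additive structure}
The first lemma is standard. We include its proof because the target category is arbitrary.

\begin{lem}[cf. \cite{friendly,newlook}]\label{lem:stable}
Let $F$ be a functor from $\cA$ to a category, and suppose that $F$ inverts $W_S$.
\begin{enumerate}
\item $F$ inverts the corner inclusion $A\times C\to M_nA\times C$ for $n\le\infty$.
\item If $I$ is an ideal of a unital algebra $R$ and $u\in R^\times$, then $F(\Ad_u|_I)=\id$. In particular, the two corner inclusions $\iota_1,\iota_2:A\to M_2A$ have the same image under $F$.
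\item If $F$ is homotopy invariant, then it inverts $A*B\to A\times B$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $C=0$, use the composite $A\to M_nA\to M_\infty M_nA\cong M_\infty A$. In general, apply two-out-of-six to
\[A\times C\to M_nA\times C\to M_nA\times M_nC\to M_nM_nA\times M_nC.\]

(2) The maps $\iota_1,\iota_2:I\to M_2I$ differ by an automorphism, so both are inverted. Conjugation $c$ by $\mathrm{diag}(1,u)$ satisfies $c\iota_1=\iota_1$ and $c\iota_2=\iota_2\Ad_u$. The first equation gives $F(c)=\id$, and then the second gives the claim.

(3) Consider $A*B\to A\times B\to M_2(A*B)\to M_2(A\times B)$, where the middle map is $(a,a')\mapsto\mathrm{diag}(a,a')$. Conjugate the image of $B$ by an element of $SL_2(\Z[t])$ joining $1$ to the quarter turn. This shows that both twofold composites are homotopic to $\iota_1$.
\end{proof}

\begin{rem}\label{rem:sp}
Let $F$ preserve finite products and take values in a category with finite biproducts. Suppose that $F(\iota_1)=F(\iota_2)$ is always invertible. Then $F$ sends the map $I\times A\to M_2E$ of $\Wsp$ to $F(\iota_1)\circ(F(\inc),F(s))$. So $F$ inverts $\Wsp$ if and only if it is split exact.
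\end{rem}

Let $\cD$ be the ordinary localization of $\cA$ at $W_S\cup\Wsp$, and let $\cD_h$ be the one at $W_S\cup\Wsp\cup W_H$.

\begin{lem}\label{lem:additive}
The categories $\cD$ and $\cD_h$ are additive, and the functors from $\cA$ to them are split exact. The functors $C\otimes-$ descend to additive functors on both.
\end{lem}
\begin{proof}
If $w$ belongs to one of the inverted families, then $w\times C$ is inverted too. This is clear for $W_H$, and for $W_S$ it is Lemma \ref{lem:stable}(1). For $\Wsp$, the composite
\[I\times C\times A\to M_2E\times C\to M_2(E\times C)\]
lies in $\Wsp$, and its second map is inverted by the same lemma. Thus the product functor descends, together with its adjunction with the diagonal. So finite products are preserved. In the same way, $0$ remains a zero object.

The composites $A\times A\to M_2A\cong A$ form a natural binary operation, which is unital by Lemma \ref{lem:stable}(2). Hence finite products are biproducts, and Remark \ref{rem:sp} gives $I\oplus A\cong E$ for split extensions.

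Apply this to the fold map $A*A\to A$, with kernel $qA$ and section $i_2$. We can write $i_1=\inc\circ g+i_2\circ g'$. Composing with the fold map gives $g'=\id$. Composing with $(0,\id):A*A\to A$ then shows that $\id_A$ has an additive inverse. Finally, $C\otimes-$ preserves products and the inverted families.
\end{proof}

Let $I$ be an ideal of $E$ that is a direct summand as a module, and let $\phi,\psi:A\to E$ be homomorphisms that agree modulo $I$. The algebra $\{(x,a)\in E\times A:x-\psi(a)\in I\}$ is an extension of $A$ by $I$, with sections $(\phi,\id)$ and $(\psi,\id)$. Their difference factors uniquely through a morphism
\[[\phi,\psi]\in\cD(A,I),\]
the class of the quasi-homomorphism $(\phi,\psi)$. By uniqueness, this class is natural in $A$ and in the pair $(E,I)$, commutes with $C\otimes-$, and satisfies $[\phi,\psi]+[\psi,\chi]=[\phi,\chi]$.

\begin{lem}\label{lem:nu}
The morphism $\nu=[i_1,i_2]:\ell\to q\ell$ is a split monomorphism in $\cD$ and an isomorphism in $\cD_h$.
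\end{lem}
\begin{proof}
The restriction of $(\id,0):\ell*\ell\to\ell$ is a retraction. In $\cD_h$, the map $(i_1,i_2):\ell\oplus\ell\to\ell*\ell$ is invertible by Lemma \ref{lem:stable}(3). Hence so is $(i_1-i_2,i_2)=(\inc,i_2)\circ(\nu\oplus\id)$, and therefore so is $\nu$.
\end{proof}

\subsection{Dilations}\label{sec:dil}
Let $I\to R\to S$ be an extension with $R$ unital. Let $X$ and $Y$ be modules and let $c:Y\times X\to I$ be bilinear. Put $X_+=\ell\oplus X$ and $Y_+=\ell\oplus Y$, and define a pairing with values in $R$ by
\[\langle\lambda+y,\mu+x\rangle=\lambda\mu+c(y,x).\]
Then $G=X_+\otimes R\otimes Y_+$ is an algebra, with product
\[(x\otimes r\otimes y)(x'\otimes r'\otimes y')=x\otimes r\langle y,x'\rangle r'\otimes y'.\]
It contains $R=1\otimes R\otimes1$ as a corner. Since $c$ takes values in $I$, projecting to this corner and then to $S$ is a homomorphism. We obtain an extension $N\to G\to S$ and a corner inclusion $I\to N$.

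Now let $A$ be an algebra, let $s:A\to TA$ be the canonical linear map, and let $e\in A*\ell$ be the unit of $\ell$. The assignments $1\mapsto e$ and $s(a)\mapsto eae$ identify $(TA)^+$ with $e(A*\ell)e$.

\begin{lem}\label{lem:eps}
Apply the construction above to $JA\to(TA)^+\to A^+$, with $X=Y=A$ and $c(a',a)=s(a'a)-s(a')s(a)$. Then $G$ is the ideal of $A*\ell$ generated by $e$, and $N=\varepsilon A$. In particular $e(\varepsilon A)e=JA$, and $\varepsilon A$ is a direct summand of $A*\ell$ as a module.
\end{lem}
\begin{proof}
Put $R=(TA)^+$. The free product is the direct sum of the modules of alternating words. The words containing $e$ form the module $A^+\otimes R\otimes A^+$. We replace the outer factors $ae$ and $ea'$ by
\[(1-e)ae=ae-s(a),\qquad ea'(1-e)=ea'-s(a').\]
This change of coordinates is unitriangular, and $ea'(1-e)\cdot(1-e)ae=c(a',a)$. Hence it identifies the ideal generated by $e$ with the algebra $G$.

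Define $\chi:A*\ell\to A\times A^+$ by $a\mapsto(a,a)$ and $e\mapsto(0,1)$. Its first component has kernel $G$, and its second component restricts to the projection $G\to A^+$. So $\ker\chi=N$, and this contains the commutators $[e,a]$. The map $(a,a'+\lambda)\mapsto a-ae+a'e+\lambda e$ is a linear section of $\chi$. It is surjective modulo $\varepsilon A$, since $e$ is central there. Therefore $\ker\chi=\varepsilon A$.
\end{proof}

Write $\kappa_A:JA\to\varepsilon A$ for the inclusion, so that $W_C=\{C\otimes\kappa_A\}$. Put $u=ze+1-e$. For $a\in A$ we have $uau^{-1}-a=(z-1)[e,a]u^{-1}$, which lies in the ideal $\sigma\varepsilon A$ of $(A*\ell)[z^{\pm1}]$. This defines a morphism, natural in $A$,
\[d_A=[\Ad_u\circ\inc,\inc]\in\cD(A,\sigma\varepsilon A).\]

Take $A=\ell$, and call its unit $f$. The assignments $e\mapsto e_{11}$ and $f\mapsto p(1)$ send $efe$, $(1-e)fe$ and $ef(1-e)$ to $te_{11}$, $e_{21}$ and $(t-t^2)e_{12}$. By Lemma \ref{lem:eps}, they embed $\ell*\ell=\ell f\oplus G$ in $M_2(\ell[t])$ and identify $\varepsilon\ell$ with the algebra $D$ of \eqref{eq:bott}. The map $\kappa_\ell$ becomes the upper left inclusion $\Omega\to D$, and $ufu^{-1}$ becomes $p(z)$. Consequently
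\begin{equation}\label{eq:d}
d_\ell=b\circ\nu .
\end{equation}

\subsection{Homotopy invariance}

\begin{prop}[cf. \cite{higson2}]\label{prop:htpy}
Every functor $F$ from $\cA$ to a category that inverts $W$ is homotopy invariant.
\end{prop}
\begin{proof}
We first show that $d_\ell\circ\ev_1:P\to\sigma D$ is zero in $\cD$. The inclusion $\sigma D\to D[z^{\pm1}]$ is a split monomorphism in $\cD$, so we may compute in $D[z^{\pm1}]$. The algebra $P$ is free on one generator. Let $\phi,\psi:P\to\ell*\ell$ send this generator to $f$ and to $efe+(1-e)f(1-e)$, respectively. They agree modulo $D$, and $\Ad_u\psi=\psi$. By Lemma \ref{lem:stable}(2),
\[d_\ell\circ\ev_1=[\Ad_u\phi,\phi]=[\Ad_u\phi,\Ad_u\psi]+[\psi,\phi]=\Ad_u\circ[\phi,\psi]-[\phi,\psi]=0.\]

Tensor with $A$ and use the decomposition $A[t]\cong PA\oplus A$ in $\cD$. We get
\[(d_\ell\otimes A)\circ\ev_1=(d_\ell\otimes A)\circ\ev_0\quad\text{on }A[t].\]
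The functor $F$ factors through $\cD$. It sends $d_\ell\otimes A$ to a split monomorphism, by \eqref{eq:d} and Lemma \ref{lem:nu}. Thus $F(\ev_0)=F(\ev_1)$.
\end{proof}

\subsection{Corner inclusions}
Let $M_\Z R$ be the algebra of finitely supported matrices indexed by $\Z$. For an extension $I\to R\to S$, with $R$ not necessarily unital, consider the subalgebra
\[U(R,I)=\{m\in M_\Z R:\ m_{ij}\in I\text{ unless }\operatorname{sign}i<\operatorname{sign}j\}.\]
Modulo $I$, its elements are strictly upper triangular for the three blocks $\Z_{<0}$, $\{0\}$, $\Z_{>0}$.

\begin{lem}\label{lem:U}
The inclusion $I\to U(R,I)$ at the entry $(0,0)$ is invertible in $\cD_h$.
\end{lem}
\begin{proof}
Reducing the block $\Z_{<0}\times\{0\}$ modulo $I$ is a homomorphism from $U(R,I)$ onto a square-zero algebra. A linear section of $R\to S$, applied to the entries, gives a section of this homomorphism. It is multiplicative, because the same block of $M_\Z R$ has square zero. By split exactness and homotopy invariance, the inclusion of the kernel is invertible in $\cD_h$.

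Repeat the argument for this kernel and the block $\Z_{\le0}\times\Z_{>0}$. The new kernel is $M_\Z I$, and the claim follows from stability.
\end{proof}

The last step of the next proof is a rotation argument of a familiar kind; compare the treatment of generalized corner inclusions in \cite[Section 2]{lescure}, which follows Burgstaller.

\begin{prop}\label{prop:morita}
In the situation of Subsection \ref{sec:dil}, suppose that $X$ and $Y$ are countably generated projective modules. Then $I\to N$ is invertible in $\cD_h$.
\end{prop}
\begin{proof}
Let $B$ be an algebra containing $R$. Let $v$ and $w$ be linear maps from $X_+$ and $Y_+$ to finitely supported columns and rows over $B$, indexed by $\Z$. If $w(y)v(x)=\langle y,x\rangle$ for all $x$ and $y$, then
\begin{equation}\label{eq:theta}
G\to M_\Z B,\qquad x\otimes r\otimes y\mapsto v(x)\,r\,w(y)
\end{equation}
is a homomorphism. Write $\delta_0$ for the column, or row, whose only nonzero entry is $1_R$ in position $0$. We always take $v(1)=\delta_0$ and $w(1)=\delta_0$.

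Choose dual bases $(x_j,x_j^*)_{j\ge1}$ of $X$ and $(y_i,y_i^*)_{i\ge1}$ of $Y$, and put $c_{ij}=c(y_i,x_j)$. The matrix $(c_{ij})$ may have infinite rows and columns. However, its lower triangular part has finite rows and its strictly upper triangular part has finite columns. For $x\in X$, $y\in Y$ and $i,j\geq1$, put $v(x)_0=w(y)_0=0$ and
\begin{align*}
v(x)_{-j}&=x_j^*(x),& v(x)_i&=\sum_{j>i}x_j^*(x)c_{ij},\\
w(y)_{-j}&=\sum_{i\ge j}y_i^*(y)c_{ij},& w(y)_i&=y_i^*(y).
\end{align*}
These vectors have finite support, and
\[w(y)v(x)=\sum_{i\ge j}y_i^*(y)x_j^*(x)c_{ij}+\sum_{i<j}y_i^*(y)x_j^*(x)c_{ij}=c(y,x).\]
Modulo $I$, the column $v(x)$ is supported in negative positions and the row $w(y)$ in positive ones. Hence \eqref{eq:theta}, with $B=R$, restricts to a map $\theta:N\to U(R,I)$. Consider
\[I\longrightarrow N\overset{\theta}{\longrightarrow}U(R,I)\longrightarrow U(G,N).\]
The first twofold composite is the inclusion at $(0,0)$. By Lemma \ref{lem:U} and two-out-of-six, it suffices to show that the second is homotopic to the inclusion at $(0,0)$.

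For $x\in X$ and $y\in Y$, put $\hat x=x\otimes1\otimes1$ and $\hat y=1\otimes1\otimes y$. These lie in $N$ and satisfy $\hat y\hat x=c(y,x)$ and $1_R\hat x=\hat y1_R=0$. Over $B=G[t]$, define
\begin{align*}
v_t(x)&=(1-t)\,\hat x\delta_0+t\,v(x),\\
w_t(y)&=(1-t)(1+2t)\,\delta_0\hat y+t(3-2t)\,w(y).
\end{align*}
Since $(1-t)^2(1+2t)+t^2(3-2t)=1$, these again preserve the pairing. Modulo $N$ they are supported in negative and in positive positions, respectively. So \eqref{eq:theta} restricts to a homomorphism $N\to U(G,N)[t]$. It is the inclusion at $(0,0)$ for $t=0$, and it is $\theta$ for $t=1$.
\end{proof}

\begin{coro}\label{coro:WC}
Every functor on $\Algc$ that inverts $W$ inverts $W_C$.
\end{coro}
\begin{proof}
We may pass to the homotopy category of the target. The functor then factors through $\cD_h$, by Proposition \ref{prop:htpy}. There $\kappa_A$ is invertible by Lemma \ref{lem:eps} and Proposition \ref{prop:morita}, and so is $C\otimes\kappa_A$ by Lemma \ref{lem:additive}.
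\end{proof}

\section{Algebraic \texorpdfstring{$\kk$}{kk}-theory as a localization at explicit maps}\label{sec:loc}

\subsection{Excision}
In this subsection $\cK$ is the ordinary localization of $\cA$ at $W\cup W_C$. The functors $C\otimes-$ descend to $\cK$, and $\cA\to\cK$ factors through $\cD_h$ by Proposition \ref{prop:htpy}. To an extension \eqref{eq:ext} we associate the morphism
\[\partial_\scrE=\sigma\xi_\scrE\circ(\sigma\kappa_A)^{-1}\circ d_A\in\cK(A,\sigma I).\]
It is natural for morphisms of extensions. Put $\beta_A=\partial_{\scrL_A}:A\to\sigma\Omega A$.

\begin{lem}\label{lem:beta}
The morphism $\beta_A$ is invertible. In particular, $\Omega$ and $\sigma$ are mutually inverse self-equivalences of $\cK$.
\end{lem}
\begin{proof}
Define $g:A*\ell\to(\ell*\ell)\otimes A^+$ by $a\mapsto f\otimes a$ and $e\mapsto e\otimes1$. It sends $[e,a]$ to $[e,f]\otimes a$, and hence $\varepsilon A$ into $D\otimes A$. Naturality of quasi-homomorphisms gives $\sigma g\circ d_A=d_\ell\otimes A$. Since $g(eae)=te_{11}\otimes a$, we also have $g\circ\kappa_A=(\kappa_\ell\otimes A)\circ\rho_A$. Therefore
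\[(\sigma\kappa_\ell\otimes A)\circ\beta_A=d_\ell\otimes A.\]
The right side is invertible by \eqref{eq:d} and Lemma \ref{lem:nu}, and $\sigma\kappa_\ell\otimes A$ is invertible by the definition of $\cK$.
\end{proof}

\begin{prop}[cf. \cite{cs}]\label{prop:exc}
If the middle term of an extension is contractible, then its classifying map is invertible in $\cK$.
\end{prop}
\begin{proof}
Throughout the proof, ``invertible'' refers to $\cK$, and $\scrE$ is an extension as in \eqref{eq:ext}. We begin with an observation.

$(*)$ Let $g:\scrE\to\scrE'$ be a morphism of extensions of $A$ that is the identity on $A$, and let $E$ be contractible. If the inclusions $i$ and $i'$ of $I$ and $I'$ in $E\times_AE'$ are invertible, then so is $g:I\to I'$.

Indeed, $(\id,g):I\to E\times_AE'$ factors through $E$, so $i+i'g=0$ in $\cD_h$. Note that the quotients of $E\times_AE'$ by $I$ and by $I'$ are $E'$ and $E$.

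\emph{Step 1. Put $P_\pi=E\times_APA$. Then $i:I\to P_\pi$, $x\mapsto(x,0)$, is invertible.} The map $\omega\mapsto(\omega(1),\pi\omega)$ defines an extension $\scrE'':\Omega I\to PE\to P_\pi$. The inclusion $PI\subset PE$ is a morphism $\scrL_I\to\scrE''$, which gives $\partial_{\scrE''}\circ i=\beta_I$. The homomorphism
\[PE\to P(P_\pi),\qquad\omega\mapsto\bigl(t'\mapsto(\omega(t'),\ t\mapsto\pi\omega(t't))\bigr)\]
is a morphism $\scrE''\to\scrL_{P_\pi}$ that restricts to $\Omega i$. It gives $\sigma\Omega i\circ\partial_{\scrE''}=\beta_{P_\pi}$. So $\partial_{\scrE''}$ has a left and a right inverse, and $i$ is invertible.

\emph{Step 2. If $A$ is elementarily contractible, then $I\to E$ is invertible.} Let $h:A\to PA$ be a contraction. The map $x\mapsto(x,h\pi x)$ is a section of $P_\pi\to E$ that is the identity on $I$. So $I\to E$ is a retract of the map in Step 1.

\emph{Step 3. If $E$ is elementarily contractible, then $\partial_\scrE$ is invertible.} A contraction $h$ gives a morphism $g=P(\pi)h:\scrE\to\scrL_A$. By Step 2 and $(*)$, the map $g:I\to\Omega A$ is invertible. Moreover $\sigma g\circ\partial_\scrE=\beta_A$.

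\emph{Step 4. If $I$ is elementarily contractible, then $\pi$ is invertible.} Let $K$ be the kernel of $TE\to E\to A$. There is an extension $JE\to K\to I$, so $JE\to K$ is invertible by Step 2. The identity of $TE$ is a morphism from $JE\to TE\to E$ to $K\to TE\to A$. Both connecting maps are invertible by Step 3, and hence so is $\pi$.

\emph{Step 5. If $A$ is contractible, then $I\to E$ is invertible.} For $g:A\to A$, let $g^*E$ be the pullback of $E$ along $g$. Let $H:A\to A[t]$ be an elementary homotopy from $g_0$ to $g_1$. For $n=0,1$, evaluation at $n$ gives an extension
\[(t-n)I[t]\longrightarrow E[t]\times_{A[t]}A\longrightarrow g_n^*E.\]
Its quotient map is invertible by Step 4, and is compatible with the inclusion of $I$ as constants. Thus the invertibility of $I\to g^*E$ depends only on the homotopy class of $g$. For $g=0$ this map is the homotopy equivalence $I\to I\times A$.

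Finally, let $E$ be contractible. Apply $(*)$ to the map $TA\to E$ that defines $\xi_\scrE$. Its hypothesis holds by Step 5.
\end{proof}

\subsection{Identifying the localization}

\begin{prop}\label{prop:rec}
Let $V\subset W_\kk$ be a class of maps in $\cA$, and put $\cK=\ho(\cA[V^{-1}])$. Suppose that:
\begin{enumerate}
\item $W_H$, $W_S$ and the classifying maps of extensions with contractible middle term become invertible in $\cK$;
\item $\Omega$ descends to a self-equivalence of $\cK$.
\end{enumerate}
Then the functor $\bar\jmath:\cK\to\kk$ induced by $j$ is fully faithful. Consequently $\cA[V^{-1}]\simeq\cA[W_\kk^{-1}]$.
\end{prop}
\begin{proof}
The natural map $\rho:J\to\Omega$ is invertible in $\cK$, so $J$ also descends to a self-equivalence. Define $\rho^n_r:J^nB\to B^{S^n}_r$ by
\[\rho^0_r=\id,\qquad\rho^{n+1}_r=\xi_{n,r}\circ J(\rho^n_r).\]
In $\cK$ these maps are isomorphisms, are natural in $B$, and satisfy $\gamma\rho^n_r=\rho^n_{r+1}$. For $g:J^nA\to B^{S^n}_r$ there is therefore a unique $\Phi(g)\in\cK(A,B)$ such that
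\begin{equation}\label{eq:Phi}
\rho^n_r\circ J^n\Phi(g)=g.
\end{equation}
By uniqueness, $\Phi(g)$ is unchanged by homotopies of $g$ and by both transition maps, and it is natural in $A$ and $B$. So $\Phi$ is defined on $\mathfrak K(A,B)$. Compose with the inverses of the maps $B\to M_mM_\infty B$. By \eqref{eq:formula}, we get maps $\Phi:\kk(A,B)\to\cK(A,B)$ that are natural for homomorphisms and preserve identities.

A transformation between functors on a localization of $\cA$ is natural as soon as it is natural on $\cA$. Hence $\Phi\bar\jmath$ is a natural endomorphism of $\cK(A,-)$ that fixes $\id_A$. By the Yoneda lemma, $\Phi\bar\jmath=\id$.

By Theorem \ref{thm:erc}, all this applies to $(\Alg,W_\kk)$, whose ordinary localization is $\kk$. In that case it shows that the map $\Phi':\kk(A,B)\to\kk(A,B)$ so constructed is the identity. Applying $\bar\jmath$ to \eqref{eq:Phi} gives $\bar\jmath\Phi=\Phi'=\id$. Thus $\bar\jmath$ is fully faithful.

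It follows that every $\kk$-equivalence of $\cA$ is invertible in $\cK$, and hence in $\cA[V^{-1}]$. So the two Dwyer--Kan localizations have the same universal property.
\end{proof}

\begin{thm}\label{thm:loc}
There are equivalences
\[\Algc[W^{-1}]\simeq\Algc[W_\kk^{-1}],\qquad\Alg[(W\cup W_C)^{-1}]\simeq\Alg[W_\kk^{-1}].\]
The functor $j$ identifies their homotopy categories with $\kk^\omega$ and $\kk$.
\end{thm}
\begin{proof}
We have $W\cup W_C\subset W_\kk$ by Proposition \ref{prop:app}. Proposition \ref{prop:rec} applies to this class, by Proposition \ref{prop:htpy}, Lemma \ref{lem:beta} and Proposition \ref{prop:exc}. On $\Algc$ the family $W_C$ can be left out, by Corollary \ref{coro:WC}.
\end{proof}

The class $W_E\subset W_\kk$ of \cite{erc} consists of the classifying maps of extensions whose middle term is contractible or an infinite sum ring. The latter kind includes the cone extensions $M_\infty A\to\Gamma A\to\Sigma A$.

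\begin{coro}[cf. {\cite[Theorem 1.2]{erc}}]\label{coro:noprod}
We have $\Alg[(W_H\cup W_S\cup W_E)^{-1}]\simeq\kk_\infty$.
\end{coro}
\begin{proof}
It suffices to treat the smaller class $V$ that uses only cone extensions and extensions with contractible middle term. Both kinds are preserved by $C\otimes-$. Let $\xi':J(C\otimes A)\to C\otimes JA$ classify the extension with middle term $C\otimes TA$. Then $\xi'\in V$ and $(C\otimes\xi_\scrE)\xi'\sim\xi_{C\otimes\scrE}$. So $C\otimes-$ descends to the localization at $V$. The natural zig-zag
\[\Sigma\Omega A\cong\Omega\Sigma A\leftarrow J\Sigma A\to M_\infty A\leftarrow A\]
shows that $\Omega$ is a self-equivalence there. Now apply Proposition \ref{prop:rec}.
\end{proof}

\section{Stable infinity categories realizing \texorpdfstring{$\kk$}{kk}}

\subsection{Main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
The $\infty$-categories $\Algc[W^{-1}]$ and $\Alg[(W\cup W_C)^{-1}]$ are stable and idempotent complete. The second is equivalent to $\kk_\infty$, and the functor from the first to the second is exact and fully faithful. Their homotopy categories are triangle equivalent to $\kk^\omega$ and $\kk$.
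\end{thm}
\begin{proof}
By Theorem \ref{thm:loc} we may work with $\cC=\cA[W_\kk^{-1}]$. For $\cA=\Alg$, Theorem \ref{thm:erc} then gives everything except idempotent completeness.

Let $\cA=\Algc$. This category contains the path objects $B[t]$ and is closed under pullbacks along linearly split surjections. So it inherits the structure of a category of fibrant objects. Hence $\cC$ is pointed and has finite limits, and $\cC\to\kk_\infty$ is left exact. The loop extensions show that $\Omega$ induces the loop functor of $\cC$. It is an equivalence, because of the natural $\kk$-equivalences
\[A\longleftarrow q\ell\otimes A\longrightarrow\sigma D\otimes A\longleftarrow\sigma\Omega A\cong\Omega\sigma A.\]
Thus $\cC$ is stable \cite[Corollary 1.4.2.27]{HA}, and $\cC\to\kk_\infty$ is exact. This functor is fully faithful on homotopy categories by Theorem \ref{thm:loc}. Being exact, it is fully faithful and induces a triangle equivalence $\ho(\cC)\simeq\kk^\omega$.

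For idempotent completeness, in both cases, we combine an Eilenberg swindle with an observation of Thomason \cite{thomason}. The category $\cC$ is a stable subcategory of its idempotent completion $\cC'$ \cite[Corollary 1.1.3.7]{HA}. For $Y\in\cC'$, choose $Y'$ with $Y\oplus Y'\in\cC$. The cofiber of $0\oplus\id_{Y'}$ is $Y\oplus Y[1]$, so this object lies in $\cC$.

Tensoring with the algebra $\bigoplus_{n\ge0}\ell$ induces an endofunctor $\Theta$ of $\cC$ with $\Theta\simeq\id\oplus\Theta$. Both $\Theta$ and this equivalence extend to $\cC'$. For $X\in\cC'$, the object $Z=\Theta X\oplus\Theta X[1]$ lies in $\cC$ and satisfies $X\oplus Z\simeq Z$. So $X$ is the cofiber of a map $Z\to Z$, and it lies in $\cC$.
\end{proof}

\begin{coro}[cf. \cite{higson,higson2}]\label{coro:higson}
Let $\mathcal B$ be an additive $\infty$-category. Restriction is an equivalence from additive functors $\Algc[W^{-1}]\to\mathcal B$ to split exact, $M_\infty$-stable and periodic functors $\Algc\to\mathcal B$. If $\mathcal B$ is an ordinary category, then $\Algc[W^{-1}]$ can be replaced by $\kk^\omega$.
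\end{coro}
\begin{proof}
A functor with the three properties inverts $W$, by Lemma \ref{lem:stable} and Remark \ref{rem:sp}. The induced functor is additive, since finite sums in the localization are represented by products of algebras. Conversely, the localization functor has the three properties, and composition with an additive functor preserves them.
\end{proof}

\begin{coro}
Let $\ell$ be a field. A functor on $\Alg$ that inverts $W$ and preserves filtered colimits inverts every $\kk$-equivalence.
\end{coro}
\begin{proof}
The map $C\otimes\kappa_A$ is the filtered colimit of the corresponding maps for the countably generated subalgebras of $C$ and $A$. Apply Corollary \ref{coro:WC} and Theorem \ref{thm:loc}.
\end{proof}

\subsection{Necessity of the hypotheses}
Let $\rad$ assign to each algebra $A$ an ideal $\rad(A)$. We assume that homomorphisms $A\to B$ send $\rad(A)$ into $\rad(B)$, and that
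\begin{equation}\label{eq:rad}
I\,\rad(E)\,I\subset\rad(I)\quad\text{for every ideal $I$ of an algebra $E$.}
\end{equation}
Call an algebra $C$ \emph{adapted} to $\rad$ if it is free as a module and $\rad(C\otimes A)\subset C\otimes\rad(A)$ for all $A$.

\begin{lem}\label{lem:rad}
The functor $F(A)=\KH_*(\rad(A))$ is split exact. For adapted $C$, the inclusion induces an isomorphism $F(C\otimes A)\cong\KH_*(C\otimes\rad(A))$. If $M_2$, $q\ell$ and $\sigma D$ are adapted, then $F$ inverts $\Wsp\cup W_B$. If $M_\infty$ is adapted, then $F$ inverts $W_S$.
\end{lem}
\begin{proof}
A split extension $I\to E\to A$ gives a split extension $\rad(E)\cap I\to\rad(E)\to\rad(A)$. By \eqref{eq:rad}, the ring $(\rad(E)\cap I)/\rad(I)$ has cube zero. This proves split exactness.

The ideal $\rad(C^+\otimes A^+)$ contains $1\otimes\rad(A)$, and therefore $C\otimes\rad(A)$. Applying \eqref{eq:rad} to the ideal $C\otimes A$ gives $(C\otimes\rad(A))^3\subset\rad(C\otimes A)$. This proves the isomorphism, which is natural in $C$. The last two claims follow from Remark \ref{rem:sp}, since $\KH_*$ factors through $\kk$.
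\end{proof}

\begin{thm}\label{thm:sharp}
Let $\ell\ne0$.
\begin{enumerate}
\item For any two of $W_S$, $\Wsp$, $W_B$, there is a functor on $\Algc$ that inverts both but does not invert all $\kk$-equivalences.
\item There is a functor on $\Alg$ that inverts $W$ but fails to invert a $\kk$-equivalence between algebras that are $\aleph_1$-generated projective modules.
\item If $\ell$ is not von Neumann regular, there is a functor on $\Alg$ that inverts $W$ but fails to invert a $\kk$-equivalence between algebras that are finitely generated modules.
\end{enumerate}
In particular, let $\ell$ be noetherian and let $\lambda$ be an infinite cardinal. Inverting $W$ among the algebras with at most $\lambda$ generators inverts all their $\kk$-equivalences if and only if $\lambda=\aleph_0$ and $\ell$ is a finite product of fields.
\end{thm}
\begin{proof}
In (1) and (2) we construct the functors over a residue field $k$ of $\ell$, and then precompose with $k\otimes-$. This operation preserves each of the three families. It also commutes with the formation of the $\kk$-equivalences used below.

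\emph{Omitting $W_B$.} The Karoubi--Villamayor functor $KV_1(A)=GL(A)/\ev_1GL(PA)$ is split exact and $M_\infty$-stable \cite[Section 4]{friendly}. The inclusion $\sigma'=(z-1)\sigma\subset\sigma$ is a $\kk$-equivalence, since the quotient is free and has square zero. The units of $k[z^{\pm1},t]$ are constant in $t$, so the determinant is defined on $KV_1(\sigma)$. On the image of $KV_1(\sigma')$ it is congruent to $1$ modulo $(z-1)^2$. Hence the class of $z$ is not in this image.

\emph{Omitting $\Wsp$.} Let $\mathcal V(A)$ be the set of Murray--von Neumann classes of idempotents in $M_\infty A$. This functor is $M_\infty$-stable. An idempotent matrix over $\sigma D\otimes A$ is divisible by every power of $z-1$, so it is zero. In the embedding of Subsection \ref{sec:dil}, the algebra $qk$ becomes strictly lower triangular at $t=1$. So $(qk)^2\subset(t-1)M_2(k[t])$, and idempotent matrices over $qk\otimes A$ are zero as well. Thus $\mathcal V$ inverts $W_B$. It does not invert the $\kk$-equivalence $qk\to k$.

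For the next two cases let $\lambda\in\{\aleph_0,\aleph_1\}$. Let $\rad_\lambda(A)$ be the common kernel of the representations of $A$ of dimension less than $\lambda$, and put $F_\lambda=\KH_*\circ\rad_\lambda$. To check \eqref{eq:rad}, let $M$ be such a representation of $I$, and put $M_0=\{m:Im=0\}$. Then $E$ acts on $(IM+M_0)/M_0$ by
\[x\cdot\sum i_nm_n=\sum(xi_n)m_n.\]
This is well defined because $i\sum(xi_n)m_n=(ix)\sum i_nm_n$ for $i\in I$. If $x\in\rad_\lambda(E)$, it follows that $IxIM=0$, as required.

Tensoring representations shows that every $C$ with $\rad_\lambda(C)=0$ is adapted. This applies to $M_2$, $\Omega$, $qk$ and $\sigma D$, which embed in the residually finite-dimensional algebra $M_2(k[t,z^{\pm1}])$. For $\lambda=\aleph_1$ it also applies to $M_\infty$. On the other hand, the algebra $M_\lambda$ of finitely supported $\lambda\times\lambda$ matrices is simple and has $\lambda$ nonzero orthogonal idempotents. So $\rad_\lambda(M_\lambda)=M_\lambda$.

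\emph{Omitting $W_S$.} The functor $F_{\aleph_0}$ inverts $\Wsp\cup W_B$ by Lemma \ref{lem:rad}. However, $F_{\aleph_0}(k)=0$ and $F_{\aleph_0}(M_\infty)=\KH_*(k)\ne0$. This completes the proof of (1).

(2) The functor $F_{\aleph_1}$ inverts $W$. Take $A=M_{\aleph_1}$ and the $\kk$-equivalence $\rho_A:JA\to\Omega A$. Free algebras are residually finite-dimensional, so $\rad_{\aleph_1}(JA)\subset\rad_{\aleph_1}(TA)=0$. But $F_{\aleph_1}(\Omega A)\cong\KH_*(\Omega A)\cong\KH_{*+1}(k)\neq0$.

(3) Choose a maximal ideal $\fm$ such that $\ell_\fm$ is not a field, and an element $a\in\fm$ that is nonzero in $\ell_\fm$. Then $a\notin a\fm$. Put $k=\ell/\fm$ and $L=\ell/a\fm$, so that the annihilator of $a$ in $L$ is $\fm L$. Put
\[E=L[x]/(\fm x)=L\oplus xk[x],\qquad I=(x^2-a)E=k(x^2-a)\oplus x^3k[x],\]
and $A=E/I$. As a module, $E=I\oplus L\oplus kx$. So $I\to E\to A$ is an extension. The reduction $E\to k[x]$ maps $I$ isomorphically onto the contractible algebra $x^2k[x]$. Also $L\to E$ is a homotopy equivalence. Hence $L\to A$ is a $\kk$-equivalence.

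For an algebra $B$, let $B[\fm]$ be the ideal of elements killed by $\fm$, and put
\[\rad(B)=\{y\in B:ay\in B[\fm]^2\}.\]
Property \eqref{eq:rad} holds because multiplying an element killed by $\fm$ by an element of an ideal gives an element of that ideal killed by $\fm$. Taking coordinates shows that every algebra which is a free module is adapted. So $\KH_*\circ\rad$ inverts $W$.

In $A$ we have $a=x^2$ and $x\in A[\fm]$, so $\rad(A)=A$. In $L$ we have $L[\fm]\subset\fm L$, so $L[\fm]^2=0$ and $\rad(L)=\fm L$. The unital map $A\to k$ kills $\fm L$. Hence $[1]\in\KH_0(\rad(A))$ does not come from $\KH_0(\rad(L))$. This proves (3).

The last assertion follows from (2), (3) and Theorem \ref{thm:loc}. Indeed, a noetherian von Neumann regular ring is a finite product of fields, and over such a ring all modules are projective.
\end{proof}

\subsection{Inverting only the homotopy equivalences}
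The argument below extends the use of zero divisors in \cite[Lemma 3.1]{erc}.

\begin{prop}\label{prop:nopb}
If $\ell\ne0$, then the pullback $0\times_\ell0$ does not exist in $\Alg[W_H^{-1}]$. In particular, no class of fibrations makes $\Alg$ a category of fibrant objects with weak equivalences $W_H$.
\end{prop}
\begin{proof}
In $\Alg[W_H^{-1}]$, the space of maps $A\to B$ has $\pi_0=[A,B]$. Its fundamental group at $0$ is naturally $\colim_r[A,B^{S^1}_r]$; see \cite[Proposition 1.3]{erc} and \cite[Theorem 3.10]{htpysimp}. Put $\Omega_r=\ell^{S^1}_r$. A pullback $L$ would give a natural bijection $[A,L]\cong\colim_r[A,\Omega_r]$.

The identity of $L$ is represented by a map $L\to\Omega_m$ for some $m$. By naturality, every class in the colimit, for every $A$, then comes from stage $m$. Apply this to the identity of $\Omega_{m+1}$. We get $\alpha:\Omega_{m+1}\to\Omega_m$ with $\gamma^{n+1}\alpha\sim\gamma^n$ for some $n$. Extending scalars, we may assume that $\ell$ is a field. The maps $\gamma$ are $\kk$-equivalences and $\Omega\not\cong0$ in $\kk$. So $\alpha$ is not homotopic to zero.

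The algebra $\Omega_r$ consists of the piecewise polynomial functions on a chain of $2^r$ segments that vanish at both ends. Let $I_i\subset\Omega_{m+1}$ be the ideal of functions supported on the $i$th segment. Then $I_iI_{i'}=0$ for $i\ne i'$. Each of the $2^m$ components of $\alpha$ takes values in the domain $\ell[t]$, so it is nonzero on at most one $I_i$. There are $2^{m+1}$ such ideals, and hence $\alpha$ factors through some $\Omega_{m+1}/I_i$.

This quotient is a product of two algebras of functions on chains of segments, each vanishing at one end only. They are contractible: shrink the segments one at a time, starting from the free end. So $\alpha\sim0$, a contradiction.
\end{proof}

\appendix
\section{The generating maps are \texorpdfstring{$\kk$}{kk}-equivalences}

\begin{prop}\label{prop:app}
We have $W\cup W_C\subset W_\kk$ in $\Alg$.
\end{prop}
\begin{proof}
For $W_S$ and $\Wsp$ this follows from stability and Remark \ref{rem:sp}. In particular, $j$ factors through $\cD_h$. It remains to treat $\kappa_A$ and $b$.

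Let $G$ be as in Lemma \ref{lem:eps}. The split extension $G\to A*\ell\to A$ maps to $\ell\to A\times\ell\to A$. By Lemma \ref{lem:stable}(3), the map $G\to\ell$ is a $\kk$-equivalence, and hence so is its section $1\mapsto e$. This section factors through the homotopy equivalence $\ell\to(TA)^+$. So $(TA)^+\to G$ is a $\kk$-equivalence. Comparing the extensions $JA\to(TA)^+\to A^+$ and $\varepsilon A\to G\to A^+$ gives $\kappa_A\in W_\kk$.

The map $b$ is obtained from $\Z$ by extension of scalars, so let $\ell=\Z$. In $\kk$ we have $q\Z\cong\Z$ by Lemma \ref{lem:nu}, and $\sigma D\cong\sigma\Omega\cong\Z$. Since $\kk(\Z,\Z)=\Z$, it suffices to show that $\KH_0(b)$ is surjective. Its image contains $y=[ufu^{-1}]-[f]$. We compute this class in $\KH_0(D[z^{\pm1}])$, which has $\KH_0(\sigma D)$ as a direct summand.

Put $R=(\Z*\Z)^+[z^{\pm1}]$, and denote reduction modulo $D[z^{\pm1}]$ by a bar. In terms of Milnor patching \cite[Sections 2--4]{milnor}, $y$ compares two ways of gluing two copies of $fR$: along $\bar u$ and along the identity. Adding $(1-f)R$ shows that $y$ is, up to sign, the index of the unit
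\[\bar u\bar f+1-\bar f=1+(z-1)\bar e\bar f.\]
The map $t\mapsto efe$ sends the loop extension of $\Z[z^{\pm1}]$ to $D[z^{\pm1}]\to R\to\bar R$. It takes $[z]\in K_1(\Z[z^{\pm1}])$ to the class of this unit. Thus $y=\pm(\sigma\kappa_\Z)_*\delta[z]$, where $\delta$ is the index map of the loop extension. The class $[z]$ generates $\KH_1(\sigma)=\Z$, and both $\delta:\KH_1(\sigma)\to\KH_0(\sigma\Omega)$ and $(\sigma\kappa_\Z)_*$ are isomorphisms. Hence $y$ generates $\KH_0(\sigma D)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bunke} U. Bunke, \emph{$KK$- and $E$-theory via homotopy theory}, arXiv:2304.12607.
\bibitem{bel} U. Bunke, A. Engel and M. Land, \emph{A stable $\infty$-category for equivariant $KK$-theory}, arXiv:2102.13372.
\bibitem{burg} B. Burgstaller, \emph{A kind of $KK$-theory for rings}, arXiv:2107.01597.
\bibitem{cis} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.
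\bibitem{friendly} G. Corti\~nas, \emph{Algebraic v. topological $K$-theory: a friendly match}, Lecture Notes in Math. 2008, Springer, 2011, 103--165.
\bibitem{cortho} G. Corti\~nas and A. Thom, \emph{Bivariant algebraic $K$-theory}, J. Reine Angew. Math. 610 (2007), 71--123.
\bibitem{newlook} J. Cuntz, \emph{A new look at $KK$-theory}, $K$-Theory 1 (1987), 31--51.
\bibitem{cs} J. Cuntz and G. Skandalis, \emph{Mapping cones and exact sequences in $KK$-theory}, J. Operator Theory 15 (1986), 163--180.
\bibitem{dm} A. Datta and D. Mukherjee, \emph{Bivariant $K$-theory for bornological algebras}, arXiv:2611.28329.
\bibitem{erc} E. Ellis and E. Rodr\'iguez Cirone, \emph{Homotopy structures realizing algebraic kk-theory}, arXiv:2412.19936.
\bibitem{garkuni} G. Garkusha, \emph{Universal bivariant algebraic $K$-theories}, J. Homotopy Relat. Struct. 8 (2013), 67--116.
\bibitem{higson} N. Higson, \emph{A characterization of $KK$-theory}, Pacific J. Math. 126 (1987), 253--276.
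\bibitem{higson2} N. Higson, \emph{Algebraic $K$-theory of stable $C^*$-algebras}, Adv. Math. 67 (1988), 1--140.
\bibitem{kasparov} G. Kasparov, \emph{The operator $K$-functor and extensions of $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 571--636.
\bibitem{ln} M. Land and T. Nikolaus, \emph{On the relation between $K$- and $L$-theory of $C^*$-algebras}, Math. Ann. 371 (2018), 517--563.
\bibitem{lescure} T. Lescure, \emph{On the $K$-theory of algebraic Cuntz--Pimsner rings}, arXiv:2603.26222.
\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem{milnor} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Princeton University Press, 1971.
\bibitem{qb} D. Quillen and G. Blower, \emph{Topics in cyclic theory}, Cambridge University Press, 2020.
\bibitem{htpysimp} E. Rodr\'iguez Cirone, \emph{The homotopy groups of the simplicial mapping space between algebras}, Doc. Math. 24 (2019), 251--270.
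\bibitem{loopstho} E. Rodr\'iguez Cirone, \emph{The loop-stable homotopy category of algebras}, arXiv:1902.10656.
\bibitem{thomason} R. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997), 1--27.
\bibitem{chuck} C. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83 (1989), 461--488.
\bibitem{zekri} R. Zekri, \emph{A new description of Kasparov's theory of $C^*$-algebra extensions}, J. Funct. Anal. 84 (1989), 441--471.
\end{thebibliography}

\end{document}
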